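# Sharp averaging rates for fully coupled slow–fast diffusions with Hölder coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study fully coupled, non-autonomous slow–fast diffusions whose coefficients are $\beta$-Hölder in the slow variable. The best known averaging orders, even for autonomous systems, are $\min(\beta/2,1)$ in the weak sense and $\min(\beta/2,1/2)$ in the strong sense. We improve them to $\min(\beta,1)$, for $\beta\neq1$, and $\min(\beta,1/2)$, and show that both are optimal. We also find the sharp exponents of the time-averaging error; this corrects a term in the theorems of Wang, Xia, Xie and Yang. Finally, we prove a functional central limit theorem for $\beta>1/2$ and show that it fails at $\beta=1/2$.

## 1. Setting and results

Let $W^1,W^2$ be independent Brownian motions and let $0<\varepsilon\le1$. With fixed deterministic initial data, consider a weak solution in $\mathbb R^{d_1}\times\mathbb R^{d_2}$ of

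$$
\begin{aligned}
dX_t&=\varepsilon^{-1}b(t/\varepsilon,X_t,Y_t)\,dt+\varepsilon^{-1/2}\sigma(t/\varepsilon,X_t,Y_t)\,dW^1_t,\\
dY_t&=F(t/\varepsilon,X_t,Y_t)\,dt+G(t/\varepsilon,X_t,Y_t)\,dW^2_t .
\end{aligned}\tag{1}
$$

We suppress the dependence of $X,Y$ on $\varepsilon$ and fix a horizon $T$. Write $a=GG^*$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. Let $\|\cdot\|_\gamma$ be the norm of $C_b^\gamma(\mathbb R^{d_2})$, with the sup norm for $\gamma=0$ and the Lipschitz norm for $\gamma=1$.

We assume the following throughout, for some $\beta\in(0,2)\setminus\{1\}$, $\alpha\in(0,1)$ and $C,p>0$.

**(A1)** Each $c\in\{b,\sigma,F,G\}$ satisfies $\|c(\tau,x,\cdot)\|_\beta\le C\langle x\rangle^p$ and
$$|c(\tau,x,y)-c(\tau',x',y)|\le C(\langle x\rangle+\langle x'\rangle)^p\big(|\tau-\tau'|^{\alpha/2}+|x-x'|^\alpha\big).$$

**(A2)** $\sigma\sigma^*\ge C^{-1}\langle x\rangle^{-p}I$ and $C^{-1}I\le a\le CI$.

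**(A3)** For every $k$ there are $c_k,C_k>0$ with $k|\sigma|^2+x\cdot b\le C_k-c_k|x|^2$.

This is the setting of [WXXY]. That paper states (A3) only for $k=1$, but uses moments of $X$ of all orders. The two forms of (A3) agree when, for example, $\sigma$ is bounded. Coefficients given only for $\tau\ge0$ are extended to $\tau\in\mathbb R$, periodically if they are periodic and evenly otherwise.

Let $P^y_{s,\tau}$ be the transition operators of the frozen fast process, with generator
$$\mathcal L_y=b\cdot\nabla_x+\tfrac12\sigma\sigma^*:\nabla_x^2 .$$
Its evolution system of measures is $\mu^y_\tau=\lim_{s\to-\infty}P^y_{s,\tau}(0,\cdot)$; see §2.2. For a function $c(\tau,x,y)$ put
$$\bar c(\tau,y)=\int c(\tau,x,y)\,\mu_\tau^y(dx),\qquad c_\infty(y)=\lim_{S\to\infty}\frac1S\int_0^S\bar c(\tau,y)\,d\tau .$$
We assume that $F_\infty$ and $a_\infty$ exist. Let $\bar Y$ be the diffusion started at $Y_0$ with generator $\bar{\mathcal L}=F_\infty\cdot\nabla+\frac12a_\infty:\nabla^2$. For $0\le\gamma\le\beta$, the speed of time averaging is measured by
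$$\delta_\gamma(c)=\sup_{t\le T}\Big\|\int_0^t\big(\bar c(r/\varepsilon,\cdot)-c_\infty\big)\,dr\Big\|_\gamma .$$
The quantities $\sup_{t\le T}t\,\kappa_i(t/\varepsilon)$ in [WXXY] are upper bounds for $\delta_0(F)$ and $\delta_0(a)$.

### Previous results

For autonomous fast dynamics, Röckner, Sun and Xie [RSX] and Röckner and Xie [RX1, RX2] proved weak order $\min(\beta/2,1)$ and strong order $\min(\beta/2,1/2)$.

Wang, Xia, Xie and Yang [WXXY, Theorems 2.1 and 2.3] state the same orders for (1), with an additional error linear in $\sup_t t\,\kappa_i(t/\varepsilon)$. Their central limit theorem (Theorem 2.7) requires $\beta>1$ in our notation.

Related work treats other non-autonomous and jump-driven systems [SWX, SW] and estimates uniform in time [XZ]. For stable slow noise, Cheng, Hao and Zhang [CHZ] use smoothing by that noise to improve strong rates, but their fast process cannot depend on the slow one. I know of no improvement of the above orders for fully coupled systems.

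### New results

**Theorem 1 (weak rate).** Let $0\le\gamma\le\beta$ with $\beta+\gamma\ne2$, and put $\delta=\delta_\gamma(F)+\delta_\gamma(a)$. For $\varphi\in C_b^{2+\beta}$,
$$\sup_{t\le T}|E\varphi(Y_t)-E\varphi(\bar Y_t)|\le C\|\varphi\|_{2+\beta}\big(\varepsilon^{\beta\wedge1}+\delta^{p_w}\big),\qquad p_w=\frac{2\beta}{2+\beta-\gamma}\wedge1 .$$

**Theorem 2 (strong rate).** Suppose $G=G(\tau,y)$ is Lipschitz in $y$, uniformly in $\tau$, and that
$$\nu^2:=\sup_y\int_0^T|G(r/\varepsilon,y)-G_\infty(y)|^2\,dr\longrightarrow0\quad(\varepsilon\to0).$$
Let $d\bar Y=F_\infty(\bar Y)dt+G_\infty(\bar Y)dW^2$. For $0\le\gamma\le\beta$ with $\gamma\neq1$, and every $k<\infty$,
$$\Big\|\sup_{t\le T}|Y_t-\bar Y_t|\Big\|_{L^k}\le C\Big(\varepsilon^{\beta\wedge\frac12}+\delta_\gamma(F)^{p_s}+\nu\sqrt{\log(e+1/\nu)}\Big),\qquad p_s=\frac{1+\beta}{2+\beta-\gamma}\wedge1 .$$
The last term is absent if $G=G(y)$.

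For autonomous or time-periodic coefficients, Lemma 6 below gives $\delta_\beta=O(\varepsilon)$. The weak error is then $O(\varepsilon^{\beta\wedge1})$, and for $G=G(y)$ the strong error is $O(\varepsilon^{\beta\wedge1/2})$.

For the fluctuation result we use Zvonkin's map [Z]. Take $\lambda_0$ so large that the solution $u\in C_b^{2+\beta}$ of $\lambda_0u-\bar{\mathcal L}u=F_\infty$ satisfies $|\nabla u|\le\frac12$, and put $\Phi(y)=y+u(y)$. Let $\psi$ be the centred solution of $(\partial_\tau+\mathcal L_y)\psi=\bar F-F$ (Lemma 7), and put $Q=(\nabla_x\psi\,\sigma)(\nabla_x\psi\,\sigma)^*$.

**Theorem 3 (fluctuations).** Let $\frac12<\beta<1$, and let $G=G(y)$ have a bounded continuous derivative. Suppose that $Q_\infty$ exists and that $\delta_\gamma(F)^{p_s}=o(\sqrt\varepsilon)$ for some $\gamma\in[0,\beta]$. Both conditions hold for autonomous or periodic coefficients.

Then $(\bar Y,(Y-\bar Y)/\sqrt\varepsilon)$ converges in law in $C([0,T])$ to $(\bar Y,Z)$, where $U=\nabla\Phi(\bar Y)Z$ solves the linear equation
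$$dU=\lambda_0\nabla u(\bar Y)Z\,dt+(Z\cdot\nabla)(\nabla\Phi\,G)(\bar Y)\,dW^2+(\nabla\Phi\,Q_\infty^{1/2})(\bar Y)\,d\widetilde W,\qquad U_0=0. \tag{2}$$
Here $\widetilde W$ is a Brownian motion independent of $W^2$.

Equation (2) is the usual linearised equation in Zvonkin coordinates. It makes sense although $F_\infty$ need not be differentiable.

**Theorem 4 (sharpness).** Take $d_1=d_2=T=1$. The test functions below are smooth, and bounded with all their derivatives.

1. For each $\beta\in(0,1)$ there are an autonomous system satisfying (A1)–(A3), with $G=1$, and a test function $\varphi$ such that $|E\varphi(Y_1)-E\varphi(\bar Y_1)|\ge c\varepsilon^\beta$ for all small $\varepsilon$. Hence also $E|Y_1-\bar Y_1|\ge c\varepsilon^\beta$. For $\beta=\frac12$ the conclusion of Theorem 3 fails.
2. For smooth coefficients the weak order $1$ and the strong order $\frac12$ cannot be improved. (This is classical.)
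3. Let $\beta\in(0,2)\setminus\{1\}$ and $s=\beta/16$. There are two systems satisfying (A1)–(A3), the second with $G=1$, such that $\delta_\gamma(F)+\delta_\gamma(a)\le C\varepsilon^{s(2+\beta-\gamma)}$ for all $\gamma\in[0,\beta]$. Along a sequence $\varepsilon\to0$, the first has weak error at least $c\varepsilon^{2\beta s}$, and the second has $L^2$ error at least $c\varepsilon^{(1+\beta)s}$.

So the powers of $\varepsilon$ in Theorems 1 and 2 are optimal, and so are $p_w$ and $p_s$ whenever they are less than $1$.

**A correction to [WXXY].** The systems in part 3 satisfy the hypotheses of that paper with $\kappa_i(S)=CS^{-s(2+\beta)}$. Its Theorems 2.1 and 2.3 would bound their errors by $C(\varepsilon^{\beta/2}+\varepsilon^{s(2+\beta)})$ and $C(\varepsilon^{(\beta\wedge1)/2}+\varepsilon^{s(2+\beta)})$. Both bounds contradict part 3, so the linear dependence on $\kappa_i$ is false in general.

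The gap is in step (ii) of the proofs of Lemmas 4.2 and 4.3 there. The primitive $\int_0^{t/\varepsilon}(\bar f-f_\infty)\,d\tau$ is treated as bounded in $C^\beta_b$. For the coefficients this means $\delta_\beta=O(\varepsilon)$, and in that case our theorems give the improved orders.

**Scope.** The excluded values of $\beta$ and $\gamma$ are covered by lowering them. For instance, autonomous Lipschitz coefficients give every weak order below $1$. I do not claim optimality in these cases, or for the logarithm in Theorem 2. Theorem 3 gives no rate.

**Method.** The known proofs use the Poisson equation method of Pardoux and Veretennikov [PV]. They mollify the corrector in $y$ at scale $\sqrt\varepsilon$ and bound the remainder by its size, $\varepsilon^{\beta/2}$. But this remainder oscillates in $y$. We construct a second corrector for the joint motion of $X$ and the slow noise, which gains another factor $\varepsilon^{\beta/2}$ (Lemma 8).

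The principle that noise averages out spatial oscillations is familiar from [BDG, CHZ], and measuring time averaging in $C^\gamma$ follows [CHZ]. The use of Zvonkin's map follows [RSX, WXXY].

## 2. Preliminaries

Put $\theta=\beta\wedge1$ and
$$\mathcal A_y=\partial_\tau+\mathcal L_y,\qquad \mathcal M=F\cdot\nabla_y+\tfrac12a:\nabla_y^2,\qquad I_t(g)=\int_0^tg(r/\varepsilon,X_r,Y_r)\,dr .$$
Fix $k\ge2$ and write $\|Z\|_*=\|\sup_{t\le T}|Z_t|\|_{L^k}$. The letter $\eta$ denotes an arbitrarily small positive number, on which constants may depend.

### 2.1 Sizes and dyadic blocks

Let a function $g(\tau,x)$ and a number $B$ depend on parameters such as $\varepsilon$, $y$ or a frequency. In the following definitions, $m$ and $C$ are independent of these parameters.

- $\|g\|_{\mathbb B}\lesssim B$ means that $|g|\le CB\langle x\rangle^m$ for some $m,C$.
- $|g|_\alpha\lesssim B$ means that $\|g(\tau,\cdot)\|_{C^\alpha(B_1(x))}\le CB\langle x\rangle^m$ for some $m,C$.
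- $\|g\|_{\mathbb L}\lesssim B$ means that for every $q<\infty$ there are $m,C$ with $\sup_{n\in\mathbb Z}\|\langle x\rangle^{-m}g\|_{L^q([n,n+1]\times\mathbb R^{d_1})}\le CB$.
- $\|g\|_{\mathbb D}\lesssim B$ means that $\partial_\tau g$, $\nabla_xg$ and $\nabla_x^2g$ have $\mathbb L$-size $\lesssim B$.
- $\|g\|_{\mathbb W}\lesssim B$ means that both the $\mathbb B$ and the $\mathbb D$ bound hold.

The parabolic Sobolev embedding [LSU, Ch. II], applied on unit cylinders to $g$ minus its mean, gives
$$\|g\|_{\mathbb D}\lesssim B\quad\Longrightarrow\quad|\nabla_xg|_{1/2}\lesssim B. \tag{3}$$

Let $D_hg(y)=g(y+h)-g(y)$. For a size $\mathbb E$, the notation $\|g\|_{C^\beta(\mathbb E)}\lesssim B$ means that $g(y)$, $D_hg(y)$ and $D_h^2g(y)$ have $\mathbb E$-sizes $\lesssim B$, $B|h|^\theta$ and $B|h|^\beta$ respectively. For functions of $y$ alone this is the usual $C_b^\beta$ bound.

If $T_y$ is linear and $T_yv(y)=g(y)$, then
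$$
\begin{aligned}
T_yD_hv&=D_hg-(D_hT)\,v(y+h),\\
T_yD_h^2v&=D_h^2g-2(D_hT)\,D_hv(y+h)-(D_h^2T)\,v(y+2h).
\end{aligned}\tag{4}
$$
Since $2\theta\ge\beta$, these identities turn an a priori estimate for $T_y$ into $C^\beta$ dependence on $y$.

Let $S_j$ be the Fourier multiplier $\chi(2^{-j}\xi)$ in $y$, where $\chi$ is smooth, even, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Put $\Delta_0=S_0$ and $\Delta_j=S_j-S_{j-1}$ for $j\geq1$. The kernels are even, so $\|g\|_{C^\beta(\mathbb E)}\lesssim1$ gives the usual bounds
$$\|g-S_jg\|_{\mathbb E}+\|\Delta_jg\|_{\mathbb E}\lesssim2^{-j\beta},\quad\|\nabla_yS_jg\|_{\mathbb E}\lesssim2^{j(1-\theta)},\quad\|\nabla_y^2S_jg\|_{\mathbb E}\lesssim2^{j(2-\beta)}. \tag{5}$$
These also hold for $\beta=1$. The *spectrum* of a function is the support of its Fourier transform in the slow variable.

### 2.2 Moments, mixing and occupation times

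By (A3), $\mathcal L_y\langle x\rangle^m\le C_m-c_m\langle x\rangle^m$ for all $m\ge2$. Hence $P^y_{s,\tau}\langle\cdot\rangle^m\le C\langle x\rangle^m$ and $\sup_{\varepsilon,t}E\langle X_t\rangle^m<\infty$. The Burkholder–Davis–Gundy (BDG) inequality on intervals of length $\varepsilon$ gives $E\sup_{t\le T}\langle X_t\rangle^m\le C_m/\varepsilon$. As $m$ is arbitrary, Jensen's inequality yields
$$\|\langle X\rangle^m\|_*\lesssim\varepsilon^{-\eta}. \tag{6}$$

The Krylov–Safonov Harnack inequality [KS] gives $P^y_{s,s+2}(x,\cdot)\ge c_RP^y_{s+1,s+2}(0,\cdot)$ for $|x|\le R$, uniformly in $s$ and $y$. By Harris' theorem in the form of [HM], this minorisation and the Lyapunov bound make every $P^y_{s,s+2}$ a strict contraction in one weighted total variation distance, with one contraction constant. Thus $\mu^y_\tau$ exists, has uniformly bounded moments, and satisfies $\mu^y_sP^y_{s,\tau}=\mu^y_\tau$. Moreover,
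$$|P^y_{s,\tau}\phi(x)-\mu_\tau^y(\phi)|\le C_me^{-c_m(\tau-s)}\langle x\rangle^m\qquad\text{if }|\phi|\le\langle\cdot\rangle^m. \tag{7}$$

We use Krylov's inequality [K2]: if $d\xi=\mathfrak b\,dt+\mathfrak s\,dW$ in $\mathbb R^d$ and $\phi\ge0$, then
$$E\int_0^1(\det\mathfrak s\mathfrak s^*)^{\frac1{d+1}}\phi(t,\xi_t)\,dt\le C_d\Big[E\!\int_0^1|\mathfrak s|^2dt+\Big(E\!\int_0^1|\mathfrak b|\,dt\Big)^2\Big]^{\frac d{2d+2}}\|\phi\|_{L^{d+1}} .$$
It implies that if $\|g(y)\|_{\mathbb L}\lesssim1$ uniformly in $y$, then for every finite $l\ge1$ there is $m$ with
$$\int_s^{s+1}P^y_{s,r}|g(r,\cdot,y')|^l(x)\,dr\lesssim\langle x\rangle^m,\qquad E\,I_T(|g|^l)\lesssim1. \tag{8}$$

For the second bound, condition on the past at time $n\varepsilon$. Apply Krylov's inequality for $\tau\in[n,n+1]$ to
$$\xi_\tau=\Big(X_{\varepsilon\tau},\frac{Y_{\varepsilon\tau}-Y_{n\varepsilon}}{\sqrt\varepsilon}\Big),\qquad\phi(\tau,x,z)=\langle x\rangle^{-m}\langle z\rangle^{-m}|g(\tau,x,Y_{n\varepsilon}+\sqrt\varepsilon z)|^{2l}.$$
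For large $m$ the $L^{d+1}$ norm of $\phi$ is bounded. Cauchy–Schwarz, (A2) and the moment bounds remove the weights and the determinant. Then sum over $n$. The first bound is proved in the same way, without $z$.

In particular, $\|I(g)\|_*\lesssim1$. If $w$ and its first two $y$-derivatives are bounded in $\mathbb W$, the Itô–Krylov formula [K1, §2.10] and localisation give
$$w_t-w_0=I_t(\varepsilon^{-1}\mathcal A_yw+\mathcal Mw)+\varepsilon^{-1/2}\int_0^t\nabla_xw\,\sigma\,dW^1+\int_0^t\nabla_yw\,G\,dW^2, \tag{9}$$
where $w_t=w(t/\varepsilon,X_t,Y_t)$. The stochastic integrals are true martingales.

Finally, the interior Schauder and $W^{1,2}_q$ estimates [LSU, Ch. IV] hold for $\mathcal A_y$ near $(\tau_0,x_0)$ with constants polynomial in $\langle x_0\rangle$, uniformly in $\tau_0$ and $y$. To see this, normalise $\sigma\sigma^*(\tau_0,x_0,y)$ to the identity and rescale a cylinder of radius $c\langle x_0\rangle^{-M}$, with $M$ large, to unit size. The rescaled coefficients are uniformly elliptic and uniformly Hölder.

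### 2.3 The frozen equation

**Lemma 5.** Let $\|h\|_{\mathbb L}\lesssim B$. Suppose $v$ is bounded by some polynomial in $x$, uniformly in time, and
$$v(s)=P^y_{s,t}v(t)+\int_s^tP^y_{s,r}h(r)\,dr\qquad(s<t). \tag{10}$$
Then $\mathcal A_yv=-h$ and $\|v\|_{\mathbb D}\lesssim B$. In particular, for any $v$ of finite $\mathbb W$-size, $\|\mathcal A_yv\|_{\mathbb L}\lesssim B$ implies $\|v\|_{\mathbb D}\lesssim B$.

*Proof.* On a bounded cylinder, the strong Markov property writes $v$ as the $W^{1,2}_q$ solution of the Dirichlet problem with source $h$, plus a bounded solution of the homogeneous equation. So $v\in W^{1,2}_{q,\mathrm{loc}}$ and $\mathcal A_yv=-h$.

Put $h_i=\int_i^{i+1}P^y_{i,r}h(r)\,dr$. By (8), $|h_i|\lesssim B\langle x\rangle^m$. For $s\in[n-2,n]$, let $t\to\infty$ in (10) and use (7) to get
$$v(s,x)-v(n,0)=\int_s^nP^y_{s,r}h(r)(x)\,dr+\sum_{i\ge n}\big[P^y_{s,i}h_i(x)-P^y_{n,i}h_i(0)\big].$$
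By (7) and (8) this is $O(B\langle x\rangle^m)$. The interior $W^{1,2}_q$ estimate for $v-v(n,0)$ gives the claim on $[n-2,n-1]$, uniformly in $n$. For the last assertion, (10) holds by the Itô–Krylov formula. ∎

**Lemma 6.** If $\|c\|_{C^\beta(\mathbb B)}\lesssim1$ and $|c(y)|_{\alpha_0}\lesssim1$ for some $\alpha_0>0$, then $\sup_\tau\|\bar c(\tau,\cdot)\|_\beta\lesssim1$.

*Proof.* We may assume $\alpha_0\le\alpha$. Let $|\phi|_{\alpha_0}\lesssim1$, and put $v(s)=P^y_{s,\tau}\phi$ and $t=\tau-s$. For $0<\alpha_1<\alpha_0$,
$$|\nabla_xv(s)|_{\alpha_1}+|\nabla_x^2v(s)|_{\alpha_1}\lesssim t^{-1+(\alpha_0-\alpha_1)/2}e^{-ct}. \tag{11}$$
For $t\le1$, this is the interior Schauder estimate for $v-\phi(x_0)$, which is $O(t^{\alpha_0/2}\langle x_0\rangle^m)$ on a cylinder of radius $\sqrt t/2$ around $(s,x_0)$. For $t>1$, apply that estimate to $v-\mu^y_\tau(\phi)$ and use (7).

The right side of (11) is integrable in $t$. Itô's formula for $v$ along the process with parameter $y'$ gives
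$$\mu_\tau^{y'}(\phi)-\mu_\tau^y(\phi)=\int_{-\infty}^\tau\mu_s^{y'}\big((\mathcal L_{y'}-\mathcal L_y)v(s)\big)\,ds=O(|y'-y|^\theta). \tag{12}$$
This holds for every positive Hölder exponent of $\phi$, and proves the lemma for $\beta<1$.

Let $\beta>1$ and $|h|\le1$. Choose $\alpha_1$ with $1-\alpha_1/\alpha_0\ge\beta-1$. By interpolation, $D_hc$, $D_hb$ and $D_h(\sigma\sigma^*)$ have $|\cdot|_{\alpha_1}$-size $\lesssim|h|^{\beta-1}$. Adding (12) for $y'=y\pm h$ expresses the second difference of $\mu^y_\tau(\phi)$ as
$$\int_{-\infty}^\tau\Big[\mu_s^{y-h}\big((\mathcal L_{y+h}+\mathcal L_{y-h}-2\mathcal L_y)v\big)+(\mu_s^{y+h}-\mu_s^{y-h})\big((\mathcal L_{y+h}-\mathcal L_y)v\big)\Big]ds .$$
Both terms are $O(|h|^\beta)$, by (11) and by (12) with exponent $\alpha_1$. The mixed term $(D_h\mu)(D_hc)$ in $D_h^2\bar c$ is $O(|h|\cdot|h|^{\beta-1})$ for the same reason. The remaining term $\mu(D_h^2c)$ is $O(|h|^\beta)$ by assumption. ∎

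In particular, $F_\infty,a_\infty\in C_b^\beta$. Also $a_\infty$ is uniformly elliptic.

**Lemma 7.** Let $\|f\|_{C^\beta(\mathbb B)}\lesssim1$ and $\bar f=0$, with $f$ merely measurable in $(\tau,x)$. Then
$$\psi_f(\tau,\cdot,y)=\int_\tau^\infty P^y_{\tau,r}f(r,\cdot,y)\,dr$$
satisfies $\mathcal A_y\psi_f=-f$, $\overline{\psi_f}=0$ and $\|\psi_f\|_{C^\beta(\mathbb W)}\lesssim1$.

*Proof.* By (7), $\|\psi_f\|_{\mathbb B}\lesssim1$. Clearly $\overline{\psi_f}=0$ and (10) holds with $h=f$. Lemma 5 and (4) give the equation and $\|\psi_f\|_{C^\beta(\mathbb D)}\lesssim1$.

By (3), $\psi^0=\psi_f-\psi_f|_{x=0}$ satisfies the hypotheses of Lemma 6. Hence $\psi_f=\psi^0-\overline{\psi^0}$ is bounded in $C^\beta(\mathbb B)$. ∎

## 3. The oscillation estimate

**Lemma 8.** Fix $R\ge1$. For $\lambda\ge1$ put
$$\rho=\max(\lambda^{-1},\sqrt\varepsilon),\qquad\Lambda=(1+\varepsilon\lambda^2)^\eta .$$
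Suppose $\|c\|_{C^\beta(\mathbb B)}\lesssim1$ and $\|g(y)\|_{\mathbb L}\lesssim1$, and that $g$ has spectrum in $\{\lambda/R\le|\xi|\le R\lambda\}$. Then:

(a) $\|I(cg)\|_*\lesssim\Lambda\rho^\theta$.

(b) $\sup_{t\le T}|EI_t(cg)|\lesssim\Lambda\rho^\beta$.

(c) If $G,c,g$ do not depend on $x$, and $G,c$ are uniformly Lipschitz in $y$, then $\|I(cg)\|_*\lesssim\Lambda\rho$.

*Proof.* Since $\eta$ is arbitrary, we write $\Lambda$ also for its fixed powers.

Replace $c$ by $S_jc$, where $j\in\mathbb Z$ is maximal with $2^{j+1}\le\lambda/(2R)$. By (5) and (8) this costs $O(\lambda^{-\beta})$, or $O(\lambda^{-1})$ in (c). The new product has spectrum in an annulus of the same kind, with $2R$ in place of $R$. So we may assume $c=1$.

*Step 1: the joint frozen equation.* Put $\omega=\varepsilon\lambda^2$. Fix $y$, introduce a new variable $z\in\mathbb R^{d_2}$, and consider
$$T_yv:=\mathcal A_yv+\tfrac\varepsilon2\,a(\tau,x,y):\nabla_z^2v=-g(\tau,x,z). \tag{13}$$
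We claim that (13) has exactly one solution that has $z$-spectrum in the given annulus and finite $\mathbb W$-size uniformly in $z$. We also claim that
$$\omega\|v(z)\|_{\mathbb B}+\|v(z)\|_{\mathbb D}\lesssim\Lambda. \tag{14}$$

Let $X^y$ be the frozen process started at $(s,x)$. Let $\Gamma_{s,r}$ be convolution in $z$ with the centred Gaussian law of random covariance $\varepsilon\int_s^ra(\tau,X^y_\tau,y)\,d\tau$. By (A2), this covariance is comparable to $\varepsilon(r-s)I$.

Multiply the symbol of $\Gamma_{s,r}$ by a smooth annular cutoff and integrate by parts in $\xi$. This shows that, on functions with our spectrum, $\Gamma_{s,r}$ is convolution with a kernel bounded by the *deterministic* function
$$Ce^{-c\omega(r-s)}\lambda^{d_2}(1+\lambda|z|)^{-d_2-1}. \tag{15}$$
Define
$$V_s(z)=\int_s^\infty\Gamma_{s,r}g(r,X_r^y,\cdot)(z)\,dr,\qquad v(s,x,z)=EV_s(z).$$
By (15) and (8),
$$|v(s,x,z)|\lesssim\sup_{z'}\int_s^\infty e^{-c\omega(r-s)}P^y_{s,r}|g(r,\cdot,z')|(x)\,dr\lesssim\omega^{-1}\Lambda\langle x\rangle^m .$$
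Here we sum over unit time intervals. When $\omega>1$, we use Hölder's inequality with a large exponent $l$ on the first interval.

Pathwise, $\partial_sV_s=-g(s,X_s^y,z)-\frac\varepsilon2a(s,X^y_s,y):\nabla_z^2V_s$. The Markov property therefore gives (10) with $h=g+\frac\varepsilon2a:\nabla_z^2v$. By Bernstein's inequality each $z$-derivative costs a factor $C\lambda$, so $\|h\|_{\mathbb L}\lesssim\Lambda$. Lemma 5 now gives (13) and (14).

For uniqueness, let $T_yv=0$. Apply Itô's formula to $v$ along $X_r^y$ and $z+\sqrt\varepsilon\int_s^rG(\tau,X^y_\tau,y)\,dW_\tau$, with $W$ independent of $X^y$. This gives $v(s,x,z)=E\,\Gamma_{s,r}v(r,X_r^y,\cdot)(z)$, which tends to $0$ as $r\to\infty$ by (15).

*Step 2: dependence on $y$.* Write the solution as $v(y,z)$, omitting $(\tau,x)$. We have
$$D_hT=D_hb\cdot\nabla_x+\tfrac12D_h(\sigma\sigma^*):\nabla_x^2+\tfrac\varepsilon2D_ha:\nabla_z^2 .$$
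This operator preserves the $z$-spectrum. It maps a function with our spectrum that obeys (14) to one of $\mathbb L$-size $\lesssim\Lambda|h|^\theta$. The same holds for $D_h^2T$, with $|h|^\beta$. So (4) and Step 1 give, uniformly in $z$,
$$\|\varepsilon v\|_{C^\beta(\mathbb B)}\lesssim\Lambda\lambda^{-2},\qquad\|v\|_{C^\beta(\mathbb D)}\lesssim\Lambda. \tag{16}$$

*Step 3: the corrector.* Let $\tilde v=S_jv$, smoothing in $y$ only, where $j\in\mathbb Z$ is maximal with $2^{j+1}\le1/(2R\rho)$. Put $w(y)=\varepsilon\tilde v(y,y)$. Then
$$\varepsilon^{-1}\mathcal A_yw+\mathcal Mw=-g+r_1+r_2,$$
where, evaluating at $z=y$,
$$r_1=T_y(\tilde v-v)+\varepsilon F\cdot\nabla_y\tilde v+\tfrac\varepsilon2a:\nabla_y^2\tilde v,\qquad r_2=\varepsilon F\cdot\nabla_z\tilde v+\varepsilon a:\nabla_y\nabla_z\tilde v .$$
By (5), (16), (3) and $\lambda^{-1}\le\rho$,
$$\|r_1\|_{\mathbb L}\lesssim\Lambda\rho^\beta,\qquad\|r_2\|_{\mathbb B}\lesssim\Lambda\rho^\theta,\qquad\|\nabla_yw\|_{\mathbb B}\lesssim\Lambda\rho,\qquad\|\nabla_xw\|_{\mathbb B}\lesssim\Lambda\varepsilon .$$
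Comparing $w$ with its value at $x=0$ gives $|w|\lesssim\Lambda(\rho^2+\varepsilon\langle x\rangle^m)$.

Now apply (9). By BDG and (6), the martingales and the boundary terms have $\|\cdot\|_*$-norm $\lesssim\Lambda\rho$. Bounding $I(r_1)$ and $I(r_2)$ by (8) proves (a). It also proves (b) for $\beta<1$.

*Step 4: the remaining cases.* Let $\beta>1$ and take expectations in (9). The martingales vanish. The boundary terms contribute $O(\Lambda\rho^2)$, and $r_1$ contributes $O(\Lambda\rho^\beta)$.

The $y$-spectrum of $\tilde v$ lies in $|\xi|\le\lambda/(2R)$. Hence the restrictions of $\varepsilon\nabla_z\tilde v$ and $\varepsilon\nabla_y\nabla_z\tilde v$ to $z=y$ have spectrum in $\{\lambda/(2R)\le|\xi|\le2R\lambda\}$. Their size is $\lesssim\Lambda\rho$. Part (a), with $c$ an entry of $F$ or $a$, gives $\|I(r_2)\|_*\lesssim\Lambda\rho^2$. This proves (b).

In case (c), $v$ does not depend on $x$, so $b$ and $\sigma$ disappear from Step 2. Steps 2 and 3 then hold with $\beta=\theta=1$. They use no regularity of $F$. ∎

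Let $J\ge0$ be the least integer with $2^{-J}\le\sqrt\varepsilon$. For a dyadic block of index $j\le J$, the three parts of Lemma 8 gain the factors $2^{-j\theta}$, $2^{-j\beta}$ and $2^{-j}$. For $j=0$ this is just (8). For $j>J$ we have $\rho\asymp2^{-J}$ and $\Lambda\asymp2^{2\eta(j-J)}$.

Taking $2\eta<\beta$, we obtain for $0\le N\le J$, $\|c\|_{C^\beta(\mathbb B)}\lesssim1$ and $\|g\|_{C^\beta(\mathbb L)}\lesssim1$:
$$\|I(c\,(g-S_Ng))\|_*\lesssim2^{-N(\beta+\theta)},\qquad|EI_t(c\,(g-S_Ng))|\lesssim2^{-2N\beta}. \tag{17}$$
In the situation of (c), the first bound holds with $2^{-N(\beta+1)}$.

**Proposition 9.** For $f$ as in Lemma 7, $\sup_{t\le T}|EI_t(f)|\lesssim\varepsilon^{\beta\wedge1}$. If $\beta<1$, then also
$$\Big\|I(f)-\sqrt\varepsilon\int_0^\cdot\nabla_x\psi_f\,\sigma\,dW^1\Big\|_*\lesssim\varepsilon^\beta. \tag{18}$$
In all cases, $\|I(f)\|_*\lesssim\varepsilon^{\beta\wedge1/2}$.

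*Proof.* Apply (9) to $w=\varepsilon S_J\psi_f$. The drift is
$$-f-\mathcal A_y(\psi_f-S_J\psi_f)+\varepsilon\sum_{j\le J}\mathcal M\Delta_j\psi_f .$$
The middle term is a sum of terms covered by (17), with $g$ an entry of $\partial_\tau\psi_f$, $\nabla_x\psi_f$ or $\nabla_x^2\psi_f$. Each $\mathcal M\Delta_j\psi_f$ is a sum of $C^\beta$ coefficients times blocks of size $\lesssim2^{j(2-\beta)}$. By Lemma 8(b),
$$|EI_t(f)|\lesssim\varepsilon+2^{-2J\beta}+\varepsilon\sum_{j\le J}2^{j(2-2\beta)}\lesssim\varepsilon^{\beta\wedge1}.$$

If $\beta<1$, Lemma 8(a) bounds the same drift terms by $C\varepsilon^\beta$ in $\|\cdot\|_*$. The boundary term is $O(\varepsilon^{1-\eta})$ by (6). By (5) and (3), the $W^2$-integral is $O(\varepsilon^{(1+\beta)/2})$. So is the cost of replacing $S_J\psi_f$ by $\psi_f$ in the $W^1$-integral. This proves (18).

The last claim follows from (18), after lowering $\beta$ to $3/4$ if $\beta>1$. ∎

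## 4. Proofs of the upper bounds

A function of the slow time $r$ is regarded as a function of $\tau=r/\varepsilon$, extended by zero outside its domain. This is allowed because Section 3 needs no time regularity of the integrands.

### Proof of Theorem 1

Let $\|\varphi\|_{2+\beta}\le1$. Solve $\partial_rv+\bar{\mathcal L}v=0$ on $[0,t]$ with $v(t)=\varphi$. By Schauder theory [LSU, Theorem IV.5.1], $\|v(r)\|_{2+\beta}+\|\partial_rv(r)\|_\beta\lesssim1$.

By Itô's formula, $E\varphi(Y_t)-E\varphi(\bar Y_t)$ is a finite sum of terms $EI_t((c-c_\infty)K)$. Here $c$ is an entry of $F$ or $a$, and $K$ is an entry of $\nabla v$ or $\frac12\nabla^2v$. Writing $\dot K=\partial_rK$, we have
$$\|K(r)\|_\beta\lesssim1,\qquad\|\Delta_j\dot K\|_\infty\lesssim2^{j(2-\beta)} .$$
The function $(c-\bar c)K$ is centred. By Lemma 6 and Proposition 9 it contributes $O(\varepsilon^{\beta\wedge1})$.

It remains to treat $hK$, where $h=\bar c-c_\infty$ is bounded in $C^\beta_b$. Fix $0\le N\le J$. We have
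$$hK-S_Nh\,S_NK=K(h-S_Nh)+S_Nh\,(K-S_NK),$$
and by (17) this contributes $O(2^{-2N\beta})$.

Put $H(r)=\int_0^rh(r'/\varepsilon,\cdot)\,dr'$ and $V=S_NH\,S_NK$. Both have $C^\gamma_b$ norm $\lesssim\delta$. Itô's formula gives
$$EI_t(S_Nh\,S_NK)=EV(t,Y_t)-EI_t(\mathcal MV)-EI_t(S_NH\,S_N\dot K).$$
The first term is $O(\delta)$. For the second, $V=\sum_{j\le N+3}\Delta_jV$ with $\|\Delta_jV\|_\infty\lesssim\delta2^{-j\gamma}$. So Lemma 8(b) bounds it by $C\delta\sum_{j\le N}2^{j(2-\beta-\gamma)}$.

For the third term we use Bony's paraproduct splitting
$$S_NH\,S_N\dot K=\sum_{3\le j\le N}S_{j-3}H\,\Delta_j\dot K+\sum_{0\le j\le N}\Delta_jH\,S_{(j+2)\wedge N}\dot K .$$
The $j$-th term of the first sum has spectrum in $2^{j-2}\le|\xi|\le2^{j+2}$ and size $\lesssim\delta2^{j(2-\beta)}$. By Lemma 8(b) it contributes at most $C\delta2^{j(2-2\beta)}\le C\delta2^{j(2-\beta-\gamma)}$. The $j$-th term of the second sum is bounded pointwise by $C\delta2^{j(2-\beta-\gamma)}$. Altogether,
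$$|EI_t(hK)|\lesssim2^{-2N\beta}+\delta\sum_{j\le N}2^{j(2-\beta-\gamma)} .$$

If $\beta+\gamma>2$, take $N=J$. Otherwise choose $N$ so that
$$2^{-N}\asymp\max\big(\sqrt\varepsilon,\ \delta^{1/(2+\beta-\gamma)}\big), \tag{19}$$
which is possible because $\delta\lesssim1$. In both cases the bound is $O(\varepsilon^\beta+\delta^{p_w})$. ∎

### Proof of Theorem 2

The hypothesis implies that $G_\infty$ is Lipschitz and $G_\infty G_\infty^*=a_\infty$. The map $\Phi$ is bi-Lipschitz and $\bar{\mathcal L}\Phi=\lambda_0u$. Put
$$f=\nabla\Phi\,(F-\bar F),\qquad h=\nabla\Phi\,(\bar F-F_\infty),\qquad\delta=\delta_\gamma(F).$$
By Itô's formula,
$$
\begin{aligned}
d\Phi(Y)&=\big[\lambda_0u+f+h+\tfrac12(a-a_\infty):\nabla^2\Phi\big]dt+\nabla\Phi\,G\,dW^2,\\
d\Phi(\bar Y)&=\lambda_0u(\bar Y)\,dt+(\nabla\Phi\,G_\infty)(\bar Y)\,dW^2 .
\end{aligned}\tag{20}
$$
The function $D(r,y)=|G(r/\varepsilon,y)-G_\infty(y)|$ is Lipschitz in $y$, so $D(r,Y_r)\le D(r,\bar Y_r)+C|Y_r-\bar Y_r|$. Also $|a-a_\infty|\le CD$. BDG and Gronwall's lemma give
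$$\|Y-\bar Y\|_*\lesssim\|I(f)\|_*+\|I(h)\|_*+\Big\|\int_0^TD^2(r,\bar Y_r)\,dr\Big\|_{L^{k/2}}^{1/2}.$$

*First term.* It is $O(\varepsilon^{\beta\wedge1/2})$ by Proposition 9.

*Second term.* The function $h$ does not depend on $x$. For $N\le J$, the version of (17) for case (c) gives $\|I(h-S_Nh)\|_*\lesssim2^{-N(1+\beta)}$.

The primitive $H(r)=\int_0^rh(r'/\varepsilon,\cdot)\,dr'$ satisfies $\|H(r)\|_\gamma\lesssim\delta$, and
$$I_t(S_Nh)=S_NH(t,Y_t)-\int_0^t\nabla S_NH\,dY-\tfrac12\sum_{j\le N}I_t(a:\nabla^2\Delta_jH).$$
Each of the three terms is at most $C\delta\sum_{j\le N}2^{j(1-\gamma)}$ in $\|\cdot\|_*$. For the first two this follows from Bernstein's inequality and BDG, and for the third from Lemma 8(c). Take $N=J$ if $\gamma>1$, and take $N$ as in (19) if $\gamma<1$. Then
$$\|I(h)\|_*\lesssim\varepsilon^{(1+\beta)/2}+\delta^{p_s}. \tag{21}$$

*Third term.* It vanishes if $\nu=0$, so let $\nu>0$. The transition density $p_t$ of $\bar Y$ has a Gaussian upper bound [LSU, §IV.13]. Hence, for $\nu^2\le t\le T$,
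$$p_t(y,y')\le C(\nu+|y-y'|)^{-d_2}e^{-c|y-y'|^2}.$$
The integral of the right side in $y'$ is at most $C\log(e+1/\nu)$. Bound $D$ by a constant during the first time interval of length $\nu^2$, and integrate first in time on the rest. This gives
$$\sup_{s,y}E\Big[\int_s^TD^2(r,\bar Y_r)\,dr\ \Big|\ \bar Y_s=y\Big]\le A:=C\nu^2\log(e+1/\nu).$$
By the Markov property (Khasminskii's lemma), the $n$-th moment of $\int_0^TD^2(r,\bar Y_r)\,dr$ is at most $n!A^n$. ∎

### Proof of Theorem 3

Put $Z^\varepsilon=(Y-\bar Y)/\sqrt\varepsilon$ and $U^\varepsilon=(\Phi(Y)-\Phi(\bar Y))/\sqrt\varepsilon$. By Theorem 2, both are bounded in $\|\cdot\|_*$ for every $k$.

With $f,h$ as above, $\psi_f=\nabla\Phi\,\psi$. Since $\beta>\frac12$, (18) and (21) give
$$\big\|\varepsilon^{-1/2}I(f+h)-N^\varepsilon\big\|_*\to0,\qquad N^\varepsilon_t=\int_0^t\nabla\Phi\,\nabla_x\psi\,\sigma\,dW^1 .$$
The functions $\Phi$, $u$ and $\nabla\Phi\,G$ have bounded continuous derivatives. Linearise the difference of the two equations (20) around $\bar Y$. We find that $U^\varepsilon-\nabla\Phi(\bar Y)Z^\varepsilon\to0$. We also find that $U^\varepsilon$ solves (2) with $N^\varepsilon$ in place of the last integral, up to an additive error tending to $0$. Both limits hold in $\|\cdot\|_*$.

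We have $\langle N^\varepsilon,W^2\rangle=0$ and $\langle N^\varepsilon\rangle=I(\nabla\Phi\,Q\,\nabla\Phi^*)$. By Lemma 7 and (3), $Q$ satisfies the hypotheses of Lemma 6. So by Proposition 9 we may replace $Q$ by $\bar Q$ in the bracket, with vanishing error.

The function $\bar Q$ is bounded and uniformly continuous in $y$, uniformly in $\tau$. Replacing $Y$ by $\bar Y$, and approximating $\bar Y$ by step functions, gives
$$\langle N^\varepsilon\rangle_t\to\int_0^t(\nabla\Phi\,Q_\infty\nabla\Phi^*)(\bar Y_r)\,dr\quad\text{in probability}.$$

By BDG, $(\bar Y,W^2,N^\varepsilon)$ is tight and has bounded moments. In any limit, $(W^2,N)$ is a continuous martingale for the joint filtration, with the limiting brackets. Therefore $N=\int(\nabla\Phi\,Q_\infty^{1/2})(\bar Y)\,d\widetilde W$ on an extension of the space, with $\widetilde W$ independent of $W^2$.

The driving semimartingales thus converge jointly in law, and have uniformly bounded expected brackets and variations. The limiting linear equation has a unique solution. The stability theorem for SDEs [KP, Theorem 5.4] gives the result. ∎

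## 5. Proof of Theorem 4

In all the examples $\sigma=1$ and $Y_0=0$, and the averaged process is the Brownian motion $W=W^2$.

### Part 1

Let $g(y)=\sum_{n\ge0}2^{-n\beta}\cos(2^ny)$, which lies in $C_b^\beta$. Take
$$b=g(y)-x,\qquad F=(x-g(y))\,g(y),\qquad G=1,\qquad X_0=0 .$$
The frozen invariant law has mean $g(y)$, so $\bar F=0$.

Write $X=\xi+U$, where $\xi_0=U_0=0$ and
$$d\xi=-\varepsilon^{-1}\xi\,dt+\varepsilon^{-1/2}dW^1,\qquad\varepsilon\dot U=D:=g(Y)-U .$$
Then $U$ is bounded and
$$F=\xi g(Y)-D^2-\tfrac\varepsilon2\tfrac d{dt}U^2. \tag{22}$$
Let $\varphi=\arctan$ and $K(r,y)=E\varphi'(y+W_{1-r})$. Then $K\ge c(1+y^2)^{-1}$, and by Itô's formula
$$E\varphi(Y_1)-E\varphi(W_1)=E\int_0^1F\,K(r,Y_r)\,dr .$$
We treat the three terms of (22) separately.

*The last term* contributes $O(\varepsilon)$, by integration by parts.

*The first term.* Put
$$q(r,y)=\int_r^1e^{-(t-r)/\varepsilon}E\,(gK)(t,y+W_{t-r})\,dt .$$
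Then $(\partial_r+\frac12\partial_y^2-\varepsilon^{-1})q=-gK$, and
$$|\partial_yq|\le C\int_0^\infty e^{-t/\varepsilon}t^{(\beta-1)/2}\,dt\le C\varepsilon^{(1+\beta)/2}.$$
Itô's formula for $\xi_rq(r,Y_r)$ gives
$$E\int_0^1\xi gK\,dr=E\int_0^1\xi F\,\partial_yq\,dr=O(\varepsilon^{(1+\beta)/2})=o(\varepsilon^\beta).$$

*The middle term.* It remains to show that $E\int_0^1D^2K\,dr\ge c\varepsilon^\beta$. We first prove
$$\inf_yE|g(y+W_\varepsilon)-g(y)|^2\ge c\varepsilon^\beta. \tag{23}$$
Choose a Schwartz function $\phi$ whose Fourier transform is supported in $(\frac12,2)$ and equals $1$ at $1$. Then
$$\Big|\int\big(g(y+2^{-n}z)-g(y)\big)\phi(z)\,dz\Big|=\tfrac122^{-n\beta}.$$
Since $g\in C^\beta_b$, the region $|z|>R$ contributes at most $\frac142^{-n\beta}$, for a fixed large $R$. By Cauchy–Schwarz, $\int_{|z|\le R}|g(y+2^{-n}z)-g(y)|^2dz\ge c2^{-2n\beta}$. Taking $2^{-n}\asymp\sqrt\varepsilon$ proves (23).

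Let $\mathcal V=\int_0^{1-\varepsilon}|g(Y_{r+\varepsilon})-g(Y_r)|^2dr$. The drift on $[r,r+\varepsilon]$ changes $g(Y_{r+\varepsilon})$ by only $O(\varepsilon^\beta)=o(\varepsilon^{\beta/2})$ in $L^2$. So (23) gives $E\mathcal V\ge c\varepsilon^\beta$. Hölder continuity gives $\|\mathcal V\|_{L^2}\le C\varepsilon^\beta$. Moreover,
$$g(Y_{r+\varepsilon})-g(Y_r)=D_{r+\varepsilon}-D_r+\varepsilon^{-1}\int_r^{r+\varepsilon}D_t\,dt,$$
so $\mathcal V\le9\int_0^1D^2dr$. The variable $M=1+\sup_{r\le1}Y_r^2$ is bounded in $L^2$, and therefore
$$E\int_0^1D^2K\,dr\ge c\,E[\mathcal V/M]\ge c\,\frac{(E\mathcal V)^2}{E[\mathcal VM]}\ge c\varepsilon^\beta .$$
Hence $E\varphi(Y_1)-E\varphi(W_1)\le-c\varepsilon^\beta$ for all small $\varepsilon$.

Now let $\beta=\frac12$. Here $\Phi$ is the identity, so the solution of (2) is centred given $W$. By Theorem 2, $Z_1^\varepsilon$ is bounded in $L^2$. If the conclusion of Theorem 3 held, Taylor's formula would give
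$$\varepsilon^{-1/2}\big(E\varphi(Y_1)-E\varphi(W_1)\big)\to E[\varphi'(W_1)Z_1]=0.$$
This contradicts the lower bound.

### Part 2

Take $b=-x$, $F=x$, $G=1$ and $X_0=1$. Then $Y_1-W_1=\varepsilon(1-X_1)+\sqrt\varepsilon\,W^1_1$. This variable is Gaussian and independent of $W$, and its mean and variance are both asymptotic to $\varepsilon$. So the strong error has order $\sqrt\varepsilon$, and the weak error for $\varphi=\sin$ has order $\varepsilon$.

### Part 3

Take $b=-x$; the fast variable plays no role. Let $\varepsilon_n=\varepsilon_0^{2^n}$ and $\lambda_n=\varepsilon_n^{-s}$, with $\varepsilon_0$ small. Fix a nonzero $\zeta\in C_c^\infty((\frac12,1))$ with $0\le\zeta\le1$, and put
$$h(\tau,y)=\sum_{n\ge0}\lambda_n^{-\beta}\,\zeta(\varepsilon_n\tau)\cos(\lambda_ny-\lambda_n^2\varepsilon_n\tau).$$
The terms have disjoint supports in $\tau$, and $\lambda_n^2\varepsilon_n\le1$. So $h$ satisfies (A1), and $|h|\le\frac12$ if $\varepsilon_0$ is small. Integration by parts in $\tau$ gives
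$$\Big\|\int_0^Sh\,d\tau\Big\|_\gamma\le C\sum_{n:\,\varepsilon_n^{-1}\le2S}\varepsilon_n^{-1}\lambda_n^{-(2+\beta-\gamma)}\le CS^{1-s(2+\beta-\gamma)} .$$
This proves the stated bounds on $\delta_\gamma$ and $\kappa_i$ for the two systems
$$\text{(i) }F=0,\ G=\sqrt{1+h};\qquad\qquad\text{(ii) }F=h,\ G=1 .$$

Fix $\varepsilon=\varepsilon_n$, and put $\lambda=\lambda_n$, $A=\lambda^{-\beta}$ and $\Theta_r=\lambda Y_r-\lambda^2r$. For $r\in[0,1]$ we have $h(r/\varepsilon,Y_r)=A\zeta(r)\cos\Theta_r$, except on an initial interval of length $\varepsilon_n/\varepsilon_{n-1}=\sqrt\varepsilon\le\lambda^{-4}$.

For a trigonometric polynomial $P$ of mean zero, let $\tilde P$ be the mean-zero periodic solution of $\tilde P'-\frac12\tilde P''=P$. For $P=\cos$ we have $\tilde P=\frac25\cos+\frac45\sin$. In that case $\tilde P''\cos$ has mean $-\frac15$, and $(\tilde P')^2$ has mean $\frac25$.

*System (i).* Let $\ell(r,y)$ be smooth, bounded with its derivatives, and supported in $r\in\operatorname{supp}\zeta$. Put $\mathcal E(\ell,P)=E\int_0^1\ell(r,Y_r)P(\Theta_r)\,dr$. For $P$ of mean zero, Itô's formula for $\lambda^{-2}\ell\,\tilde P(\Theta)$ gives
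$$\mathcal E(\ell,P)=\tfrac A2\,\mathcal E(\ell\zeta,\tilde P''\cos)+\lambda^{-1}\mathcal E(\partial_y\ell,\tilde P')+O(A\lambda^{-1}+\lambda^{-2}).$$
In particular, $\mathcal E(\ell,P)=O(A+\lambda^{-1})$ whenever $P$ has mean zero. Inserting this into the right side gives
$$\mathcal E(\ell,\cos)=-\tfrac A{10}\,\mathcal E(\ell\zeta,1)+O(A^2+A\lambda^{-1}+\lambda^{-2}).$$
The error is $o(A)$ because $\beta<2$.

Take $\varphi=\cos$ and $v(r,y)=e^{-(1-r)/2}\cos y$. By Itô's formula, $Ev(r,Y_r)=e^{-1/2}+O(A)$, and
$$E\varphi(Y_1)-E\varphi(W_1)=-\tfrac A2\,\mathcal E(\zeta v,\cos)+O(\lambda^{-4})=\Big(\frac{e^{-1/2}}{20}\int\zeta^2+o(1)\Big)\lambda^{-2\beta}.$$
Since $\lambda^{-2\beta}=\varepsilon^{2\beta s}$, this is the claimed weak lower bound.

*System (ii).* For $\ell\in\{\zeta,\zeta^2\}$ and $P$ of mean zero, Itô's formula for $\lambda^{-2}\ell\,\tilde P(\Theta)$ now gives
$$\int_0^1\ell\,P(\Theta)\,dr=\lambda^{-1}\int_0^1\ell\,\tilde P'(\Theta)\,dW+O(A\lambda^{-1}+\lambda^{-2}), \tag{24}$$
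with a deterministic bound on the error. Taking $\ell=\zeta$ and $P=\cos$ yields
$$Y_1-W_1=A\lambda^{-1}\int_0^1\zeta\,\tilde P'(\Theta)\,dW+o(A\lambda^{-1}).$$
Apply (24) again, with $\ell=\zeta^2$ and the mean-zero polynomial $(\tilde P')^2-\frac25$. It shows that the second moment of the stochastic integral tends to $\frac25\int\zeta^2>0$. Thus
$$\|Y_1-W_1\|_{L^2}\ge c\lambda^{-1-\beta}=c\,\varepsilon^{(1+\beta)s}.\qquad∎$$
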